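# A short proof of Xu's scalar curvature formula for three-manifolds with a pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guoyi Xu proved that on a three-manifold with a pole and nonnegative Ricci curvature, $r^{-1}\int_{B(r)}R$ tends to $8\pi(1-V)$, where $V$ is the asymptotic volume ratio. We give a proof of less than a page. If $A(t)$ is the area of the geodesic sphere of radius $t$ about the pole, then $A'(t)/t$ is nonincreasing. Its limit is $8\pi V$, and its decrease bounds the only error term. The proof uses no volume comparison theorem, no auxiliary radii and no small parameter.

## 1. Introduction

A point $p$ of a Riemannian manifold $M$ is a *pole* if $\exp_p:T_pM\to M$ is a diffeomorphism. We write $R$ for the scalar curvature. For a complete three-manifold with $\operatorname{Ric}\ge 0$, the asymptotic volume ratio is

$$V=\lim_{r\to\infty}\frac{\operatorname{Vol}B_p(r)}{\frac43\pi r^3}.$$

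**Theorem 1** (Xu [X1, Theorem 1.4]). *Let $(M^3,g)$ have a pole and $\operatorname{Ric}\ge0$. Then for every $q\in M$,*

$$\lim_{r\to\infty}\frac1r\int_{B_q(r)}R=8\pi(1-V).$$

### Previous results

Yau [Y, Problem 9] asked whether $r^{2-n}\int_{B_q(r)}R$ stays bounded as $r\to\infty$ on a complete $n$-manifold with $\operatorname{Ric}\ge0$. For three-manifolds with a pole, Zhu [Z] bounded the upper limit by $20\pi$, and Xu then proved Theorem 1. Boundedness can fail in dimension three without a pole (Hao–Zhu [HZ], Xu [X2]). It can also fail in every dimension $n\ge4$ with a pole (Cheng [C]).

The closest later results in dimension three are the following.

- Under nonnegative *sectional* curvature, Hu [H1] and Xu [X3] compute the limit without assuming a pole.
- Under $\operatorname{Ric}\ge0$ and $V>0$, Chen, Xu and Zhang [CXZ] prove a formula for a scalar curvature integral weighted by means of the Green function.
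- Under $\operatorname{Ric}\ge0$, Deng [D, Theorem B(ii)] shows that the upper limit is finite when the end is foliated by equidistant surfaces. He uses Jacobian concavity and Gauss–Bonnet.
- Under the hypotheses of Theorem 1, Hu [H2] proves upper bounds at every finite radius for balls centered at the pole. These are sharp when $V\le 1/4$.

None of these statements contains Theorem 1. The recent papers [C], [X3] and [H2] quote it from [X1], and Xu's proof is the simplest earlier proof that I know.

### What is new

The contribution of this note is a simpler proof of Theorem 1 at full strength.

The local geometry is the same as Xu's. Formulas (4), (5) and (6) below appear, in pointwise or integrated form, in [X1, Lemma 3.1, (3.5), (4.3)], and we derive them from scratch. The main work in [X1] is the passage to the limit, which requires control of $A'(r)/r$ and of the integral of the radial Ricci curvature. Xu achieves this through specially chosen radii, Bishop–Gromov comparison and several double limits.

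Our observation is that (5) is a monotonicity formula for $A'(t)/t$, and that this controls both quantities at once. Section 2 is the complete proof, and Section 3 lists what it removes. Section 4 gives some by-products, which the proof does not need.

## 2. Proof of Theorem 1

Let $p$ be the pole, $\rho=d(p,\cdot)$ and $\nu=\nabla\rho$. Polar coordinates identify $M\setminus\{p\}$ with $(0,\infty)\times\mathbb S^2$, so each $S_t=\{\rho=t\}$ is a smooth two-sphere. Denote its area element by $d\sigma$, its area by $A(t)$ and its Gauss curvature by $K$. Let $\lambda_1,\lambda_2$ be its principal curvatures, that is, the eigenvalues of $\nabla\nu$ on $TS_t$. Put $H=\lambda_1+\lambda_2$. A prime denotes $\partial/\partial t$.

We use only the Gauss–Bonnet theorem and three textbook identities: the first variation of area, the traced Riccati equation and the Gauss equation.

$$(d\sigma)'=H\,d\sigma, \tag{1}$$

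$$H'=-\lambda_1^2-\lambda_2^2-\operatorname{Ric}(\nu,\nu), \tag{2}$$

$$R=2K-2\lambda_1\lambda_2+2\operatorname{Ric}(\nu,\nu). \tag{3}$$

**Step 1: along a ray.** By (2), $H'\le-\frac12H^2$ along each radial geodesic. So the positive function $u(t)=\exp\big(\frac12\int_1^tH\big)$ satisfies $u''=\frac12\big(H'+\frac12H^2\big)u\le0$ on $(0,\infty)$. It therefore lies below its tangent lines:

$$0<u(s)\le u(t)\Big(1+\tfrac12(s-t)H(t)\Big)\qquad\text{for all } s,t>0.$$

Letting $s\to\infty$ gives $H\ge0$, and letting $s\to0$ gives $H\le 2/t$. Hence

$$2\lambda_1\lambda_2\le\frac{H^2}{2}\le\frac Ht. \tag{4}$$

**Step 2: on a sphere.** Put

$$m(t)=\frac{A'(t)}{t},\qquad N(t)=\int_{S_t}\operatorname{Ric}(\nu,\nu).$$

By (1) and (2),

$$A'=\int_{S_t}H\ge0,\qquad A''=\int_{S_t}(H'+H^2)=\int_{S_t}2\lambda_1\lambda_2\;-\;N.$$

Integrating (4) over $S_t$ thus gives $A''+N\le m$, so

$$0\le N\le m-A''=-t\,m'. \tag{5}$$

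Integrating (3) over $S_t$, with $\int_{S_t}K=4\pi$, gives

$$\int_{S_t}R=8\pi-A''+N. \tag{6}$$

**Step 3: the limit.** By (5), the nonnegative function $m$ is nonincreasing, so it has a finite limit $L$ at infinity. Integrating $A'(t)=Lt+o(t)$ twice gives $\operatorname{Vol}B_p(r)=\frac16Lr^3+o(r^3)$. Thus $L=8\pi V$.

As $r\to\infty$,

$$\frac1r\int_1^r m\,dt\to L\qquad\text{and}\qquad\frac1r\int_1^rA''\,dt=m(r)-\frac{A'(1)}r\to L.$$

So (5) gives $\frac1r\int_1^rN\,dt\to0$. By (6),

$$\frac1r\int_{B_p(r)}R=\frac1r\int_{B_p(1)}R+\frac1r\int_1^r(8\pi-A''+N)\,dt\;\longrightarrow\;8\pi-L=8\pi(1-V).$$

Finally, $R\ge0$ and $B_p(r-d)\subset B_q(r)\subset B_p(r+d)$ for $r>d=d(p,q)$. So the limit is the same for every center $q$. ∎

*Credit.* The concavity in Step 1 is the classical one behind Bishop's inequality, since $u$ is a constant multiple of the square root of the polar Jacobian. Combining the Gauss equation and Gauss–Bonnet with the second variation of area goes back to Schoen and Yau [SY].

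## 3. Comparison with the original proof

Numbers refer to the arXiv version of [X1].

| Task | In [X1] | Here |
|---|---|---|
| Prove $0\le H\le 2/t$ | An ODE blow-up argument for one bound and Bishop–Gromov for the other (Lemma 3.1) | One tangent-line inequality |
| Control $A'$ | Mean-value radii $b_s\in((1-\epsilon)s,s)$ and $c_s\in(s,(1+\epsilon)s)$, with a limit computed along each (Lemma 2.2) | $A'(t)/t$ is monotone, so it converges |
| Remove the radial Ricci term | An inner radius depending on $\epsilon$, integration by parts, Bishop–Gromov, Lemma 2.2, then $\epsilon\to0$ (Lemma 3.2) | $m$ and $A''$ have the same limiting average |
| Conclude | Separate lower and upper limits over two families of annuli, each followed by $\epsilon\to0$ (Theorem 4.1, Steps 2 and 3) | Average the identity (6) |

Step 3 replaces the last three rows. The saving comes from reversing the order of the argument. In [X1], the limit $A'(t)/t\to8\pi V$ is Corollary 4.2, deduced *from* the main theorem, and the auxiliary radii are needed because that limit is not yet available. Here it comes first, from the sign of $m'$.

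## 4. By-products

Xu's Lemma 3.2 states that $\int_{B_p(r)}\operatorname{Ric}(\nu,\nu)=o(r)$. Inequality (5) gives a stronger estimate. It also shows that the limit in Theorem 1 is approached on most individual spheres. Under nonnegative sectional curvature, error estimates integrable against $dt/t$ also appear in [X3].

**Proposition 2.** *Let $(M^3,g)$ have a pole $p$ and $\operatorname{Ric}\ge0$. Then*

$$\int_M\frac{\operatorname{Ric}(\nabla\rho,\nabla\rho)}{\rho}\le8\pi(1-V). \tag{7}$$

*Moreover, for each $\delta>0$, the set of $t\ge1$ with $\big|\int_{S_t}R-8\pi(1-V)\big|>\delta$ has finite measure with respect to $dt/t$.*

*Proof.* In polar coordinates $d\sigma=t^2j(t\theta)\,d\theta$, where $j$ is smooth on $T_pM$ and $j(0)=1$. Hence $m(t)\to8\pi$ as $t\to0$, and so

$$\int_0^\infty(-m')\,dt=8\pi(1-V).$$

Dividing (5) by $t$ and integrating proves (7).

Next put $E=N-tm'$. By (5), $0\le E\le-2tm'$, so $\int_0^\infty E\,dt/t\le16\pi$. Since $A''=m+tm'$, formula (6) reads

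$$\int_{S_t}R-8\pi(1-V)=E(t)-\big(m(t)-8\pi V\big).$$

For large $t$ we have $0\le m(t)-8\pi V<\delta$. Every sufficiently large exceptional $t$ therefore satisfies $E(t)>\delta$. The set where $E>\delta$ has $dt/t$-measure at most $16\pi/\delta$. ∎

The other theorem of [X1] is Hamilton's pinching conjecture for manifolds with a pole. It now follows without the rigidity case of Bishop–Gromov.

**Corollary 3** ([X1, Theorem 1.6]). *If $(M^3,g)$ has a pole and $\operatorname{Ric}\ge\epsilon Rg\ge0$ for some $\epsilon>0$, then $M$ is flat.*

*Proof.* We have $N(t)\ge\epsilon\int_{S_t}R$. Averaging over $[1,r]$ and using Step 3 gives $0\ge8\pi\epsilon(1-V)$. Then (7) forces $\operatorname{Ric}(\nu,\nu)\equiv0$. By pinching, $R\equiv0$, and so $\operatorname{Ric}\equiv0$. In dimension three this means that $M$ is flat. ∎

Section 2 never uses the behavior of $A$ as $t\to0$. It therefore also evaluates the limit in the setting of [D, Theorem B(ii)].

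**Proposition 4.** *Let $(M^3,g)$ be complete, connected and noncompact, with $\operatorname{Ric}\ge0$. Suppose that $f:M\to[0,\infty)$ is continuous and proper, and is smooth with $|\nabla f|=1$ on $\{f>0\}$. Put $\Sigma=f^{-1}(1)$. Then for every $q\in M$,*

$$\lim_{r\to\infty}\frac1r\int_{B_q(r)}R=4\pi\chi(\Sigma)-8\pi V.$$

*Proof.* The flow lines of $\nu=\nabla f$ are unit-speed geodesics along which $f$ increases at unit rate. By properness, the flow identifies $\{f>0\}$ with $(0,\infty)\times\Sigma$, and $\Sigma$ is a closed surface. Steps 1 and 2 therefore apply to $S_t=f^{-1}(t)$, with $4\pi\chi(\Sigma)$ in place of $8\pi$ in (6).

The function $f$ is $1$-Lipschitz, and every point $x$ lies within distance $f(x)$ of the compact set $\{f\le1\}$. So $|f-d(q,\cdot)|\le C$ for some constant $C$, and

$$\{f<r-C\}\subset B_q(r)\subset\{f<r+C\}.$$

Now apply Step 3 with $\{f<r\}$ in place of $B_p(r)$. These inclusions show that again $L=8\pi V$. Since $R\ge0$, they also transfer the limit $4\pi\chi(\Sigma)-L$ to the balls $B_q(r)$. ∎
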